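\documentclass[12pt]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}

\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\p}[1]{\par\medskip\noindent{\bf #1.}}

\begin{document}

\title[JSJ-decompositions of one-relator groups with torsion]{A short proof of Logan's theorem on the JSJ-decompositions of one-relator groups with torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Logan's description of the JSJ-decomposition of a one-ended one-relator group with torsion. The proof rests on the observation that killing a single infinite dihedral subgroup of such a group yields another one-relator group.
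\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a finite set with $|X|>1$, and let $R$ be a non-trivial element of the free group $F(X)$ which is not a proper power. For $n>1$ the group $G=\langle X; R^n\rangle$ is called a \emph{one-relator group with torsion}. Karrass, Magnus and Solitar showed that, up to conjugacy, the powers of $R$ account for all the torsion in $G$ \cite{KMS}. The group $G$ is hyperbolic \cite[Theorem IV.5.5]{LS}, so when it is one-ended it has a JSJ-decomposition. This paper is about the position of the torsion in that decomposition.

\p{Main result} We give a new proof of the main theorem of \cite{Logan}.

\begin{thmletter}[Logan]
\label{thm:A}
Let $G=\langle X; R^n\rangle$ be a one-ended one-relator group with torsion. In the JSJ-decomposition of $G$ there is exactly one non-elementary vertex whose group has torsion, and the groups of the remaining non-elementary vertices are torsion-free and hyperbolic. Each elementary vertex $v$ satisfies one of the following.
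\begin{enumerate}
\item\label{case:cyclic} The group $G_v$ is infinite cyclic and malnormal in $G$.
\item\label{case:dihedral} Exactly one edge $e$ is incident to $v$, and the groups $G_v$ and $G_e$ are infinite dihedral.
\end{enumerate}
\end{thmletter}

\p{Earlier work} Logan proved Theorem~\ref{thm:A} as a step towards a folk conjecture, recorded by Pride, which likens one-relator groups with torsion to free groups. Gardam, Kielak and Logan have since obtained finer results for two-generator groups \cite{GKL}, but we know of no other proof of Theorem~\ref{thm:A}.

Logan's argument examines the splittings of $G$ over virtually-$\mathbb{Z}$ subgroups of the normal closure $T$ of $R$, by passing to $G/T=\langle X; R\rangle$. Most of the work concerns amalgams \cite[Lemmas 5.2--5.5]{Logan}. There are four cases, according to whether the edge group is cyclic or dihedral and to which factor contains a conjugate of $R$, and each is settled using the conjugacy theorem for amalgams.

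\p{The new proof} Two changes remove these cases. First, we kill a dihedral edge group $C$ rather than $T$. All involutions of $G$ are conjugate, so the quotient is $\langle X; R^{n/2}\rangle$. It follows that one side of the splitting is normally generated by $C$ alone, and abelianising identifies that side. Second, we do not examine cyclic splittings at all. The conjugacy of involutions forces every dihedral vertex to meet a dihedral edge, and this edge already shows that the vertex has degree one.

Several ideas are taken from \cite{Logan}: collapsing a splitting to a free product, applying the Kurosh Subgroup Theorem inside $T$, and comparing conjugacy in $G$ with conjugacy in a vertex group. The group $\langle X; R^{n/2}\rangle$ also appears there, at the end of the proof of Lemma~5.4, where it excludes one remaining possibility. We assume none of the lemmas proved in that paper.

\p{Overview of the paper} Section~\ref{sec:defn} lists the properties of JSJ-decompositions which we need. In Section~\ref{sec:free} we prove that the groups $\langle X; R^m\rangle$ do not split freely, and in Section~\ref{sec:subgroups} we recall three classical results on subgroups. In Section~\ref{sec:JSJ} we prove the Principal Lemma, Lemma~\ref{lem:principal}, and deduce Theorem~\ref{thm:A}.

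\section{JSJ-decompositions: definition and notation}
\label{sec:defn}

We write $\ncl{S}_H$ for the normal closure of a subset $S$ in a group $H$. An \emph{involution} is an element of order two, and the \emph{infinite dihedral group} is $C_2\ast C_2$.

\p{JSJ-decompositions} We use Bowditch's JSJ-decomposition of a one-ended hyperbolic group $G$ \cite{Bowditch}, as formulated in \cite[Section 2]{Logan}. It expresses $G$ as the fundamental group of a graph of groups, with finite connected underlying graph $\Gamma$, vertex groups $G_v$ and virtually-$\mathbb{Z}$ edge groups $G_e$. Each vertex is either \emph{elementary} or \emph{non-elementary}, the latter being the rigid and orbifold vertices. Only the following properties matter here.
\begin{enumerate}
\item[(J1)] The group of an elementary vertex is a maximal virtually-$\mathbb{Z}$ subgroup of $G$.
\item[(J2)] The group of a non-elementary vertex is hyperbolic and is not virtually cyclic.
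\item[(J3)] Each edge has one elementary and one non-elementary endpoint.
\end{enumerate}
Fuchsian groups are excluded from this definition. If one assigns to them the decomposition with a single vertex then Theorem~\ref{thm:A} holds for them trivially.

\p{Cyclic subgroups} We also use the following standard fact. It is the cyclic case of the theorem that an infinite quasiconvex subgroup of a hyperbolic group has finite index in its commensurator \cite{KapovichShort}.

\begin{proposition}
\label{prop:comm}
If $M$ is an infinite cyclic subgroup of a hyperbolic group $G$ then $\{g\in G : g^{-1}Mg\cap M\neq 1\}$ is a virtually-$\mathbb{Z}$ subgroup containing $M$. In particular, if $M$ is maximal among virtually-$\mathbb{Z}$ subgroups then this set equals $M$, that is, $M$ is malnormal.
\end{proposition}

\section{The free splittings of one-relator groups}
\label{sec:free}

In this section we prove Lemma~\ref{lem:free}, which is applied in the Principal Lemma with $m=n/2$. The result is classical (see \cite{Shenitzer} and \cite[Propositions II.5.10 and II.5.13]{LS}), and it takes the place of \cite[Lemma 3.2]{Logan}. We include the standard deduction from the following two theorems, in which $F$ is a finitely generated free group.

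\p{The Freiheitssatz} If $S$ is a cyclically reduced word in a basis of $F$ then any subset of that basis which omits a letter occurring in $S$ freely generates a free subgroup of $F/\ncl{S}_F$ \cite[Theorem IV.5.1]{LS}.

\p{Grushko's Theorem} If $\pi\colon F\to Q_1\ast Q_2$ is a surjective homomorphism then there is a decomposition $F=F_1\ast F_2$ with $\pi(F_i)=Q_i$ \cite[Theorem IV.1.8]{LS}.

\begin{lemma}
\label{lem:free}
Let $G=\langle X; R^n\rangle$ be a one-ended one-relator group with torsion, and let $m\geq1$. Then $Q=\langle X; R^m\rangle$ is neither a non-trivial free product nor infinite cyclic.
\end{lemma}

\begin{proof}
In any basis of $F=F(X)$, the cyclic reduction of $R$ involves every letter, since an omitted letter would generate an infinite cyclic free factor of the one-ended group $G$. The same is then true of $R^m$. By the Freiheitssatz, the quotient map $\pi\colon F\to Q$ is injective on every proper free factor of $F$.

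If $Q=Q_1\ast Q_2$ with both factors non-trivial then the factors $F_1$ and $F_2$ given by Grushko's Theorem are proper. So each $F_i$ maps isomorphically onto $Q_i$, and $\pi$ is an isomorphism. This is impossible, as $\pi(R^m)=1$.

If $Q\cong\mathbb{Z}$ then the Euclidean algorithm, carried out by Nielsen moves on two elements of $X$, produces a basis element in the kernel of $\pi$. This is also impossible, as that element generates a proper free factor.
\end{proof}

\section{The subgroups of one-relator groups}
\label{sec:subgroups}

Here we state three known results about a one-relator group with torsion $G=\langle X; R^n\rangle$. All three are also quoted and used in \cite{Logan}.

\begin{proposition}[Karrass--Magnus--Solitar \cite{KMS}]
\label{prop:torsion}
The element $R$ has order $n$ in $G$, and each element of finite order is conjugate to a power of $R$. In particular, if $G$ contains an involution then $n$ is even and every involution is conjugate to $R^{n/2}$.
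\end{proposition}

\begin{proposition}[Fischer--Karrass--Solitar \cite{FKS}]
\label{prop:T}
The subgroup $T=\ncl{R}_G$ is a free product of cyclic groups. Hence, by the Kurosh Subgroup Theorem, so is every subgroup of $T$.
\end{proposition}

\begin{proposition}[Karrass--Solitar \cite{KS}, \v{C}ebotar \cite{Cebotar}]
\label{prop:vZ}
Every virtually-$\mathbb{Z}$ subgroup of $G$ is infinite cyclic or infinite dihedral.
\end{proposition}

\section{The JSJ-decompositions of one-relator groups}
\label{sec:JSJ}

Throughout this section $G=\langle X; R^n\rangle$ is a one-ended one-relator group with torsion, and $\Gamma$ is the graph underlying its JSJ-decomposition. We first describe the edges whose groups have torsion, and then prove Theorem~\ref{thm:A}.

\subsection{The proof of the Principal Lemma}

\begin{lemma}[Principal Lemma]
\label{lem:principal}
Let $e$ be an edge of $\Gamma$ such that $G_e$ has torsion, and let $v$ be its elementary endpoint. Then $G_e$ and $G_v$ are infinite dihedral, and $v$ has degree one.
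\end{lemma}

\begin{proof}
Both $C:=G_e$ and $G_v$ are infinite dihedral, by Proposition~\ref{prop:vZ}. Thus $C$ is generated by two involutions, and Proposition~\ref{prop:torsion} gives
\[
\ncl{C}_G=\ncl{R^{n/2}}_G\leq T,\qquad Q:=G/\ncl{C}_G=\langle X; R^{n/2}\rangle.
\]
If $e$ did not separate $\Gamma$ then $G$ would be an HNN-extension over $C$, and the stable letter would generate an infinite cyclic free factor of $Q$, contrary to Lemma~\ref{lem:free}. So $G=A\ast_CB$, where $A$ and $B$ are the groups carried by the two components of $\Gamma\setminus e$, and
\[
Q\cong\bigl(A/\ncl{C}_A\bigr)\ast\bigl(B/\ncl{C}_B\bigr).
\]
By Lemma~\ref{lem:free} one of these factors is trivial, say $A=\ncl{C}_A$.

Then $A\leq T$, so by Proposition~\ref{prop:T} the group $A$ is a free product of non-trivial cyclic groups. Their direct sum is the abelianisation of $A$. As $C$ normally generates $A$, this is a quotient of the abelianisation $C_2\times C_2$ of $C$. So there are at most two free factors, each of order two, and since $A$ is infinite we have $A\cong C_2\ast C_2$.

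By (J2), the component of $\Gamma\setminus e$ which carries $A$ has no non-elementary vertex. By (J3) it therefore has no edge, and consists of $v$ alone. Hence $v$ has degree one.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:A}}

Let $\Delta$ be the subgraph of $\Gamma$ consisting of those vertices and edges whose groups have torsion. We study $\Delta$ using the action of $G$ on the Bass--Serre tree of the decomposition, whose quotient is $\Gamma$ \cite{Serre}.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
As $R$ has finite order, it fixes a vertex of the tree. The fixed subtrees of $R, R^2,\ldots,R^{n-1}$ all contain this vertex, so their union is connected. By Proposition~\ref{prop:torsion}, the image of this union in $\Gamma$ is $\Delta$. Thus $\Delta$ is non-empty and connected.

Let $v$ be an elementary vertex. If $v\notin\Delta$ then $G_v$ is infinite cyclic, and (\ref{case:cyclic}) holds by (J1) and Proposition~\ref{prop:comm}. If $v\in\Delta$ then $G_v$ is infinite dihedral, by Proposition~\ref{prop:vZ}, and so contains involutions $s$ and $t$ which are not conjugate in $G_v$. By Proposition~\ref{prop:torsion} we have $t=gsg^{-1}$ for some $g\in G$, and necessarily $g\notin G_v$. Let $\tilde v$ be a lift of $v$ with stabiliser $G_v$. Then $t$ fixes the distinct vertices $\tilde v$ and $g\tilde v$, and hence the first edge of the geodesic between them. So $v$ is incident to an edge of $\Delta$, and (\ref{case:dihedral}) holds by Lemma~\ref{lem:principal}.

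We have shown that each elementary vertex of $\Delta$ has degree exactly one in $\Delta$. By (J3), it follows that $\Delta$ contains a non-elementary vertex. It cannot contain two, because a shortest path in $\Delta$ between them would have an elementary vertex in its interior. The groups of all other non-elementary vertices of $\Gamma$ are therefore torsion-free, and they are hyperbolic by (J2).
\end{proof}

Logan's study of cyclic splittings shows in addition that the groups in (\ref{case:cyclic}) are not contained in $T$ \cite[Lemma 5.6]{Logan}. That fact is not part of Theorem~\ref{thm:A}, and the proof above neither uses nor recovers it.

\end{document}
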